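# Optimal Robust Mean Estimation in One Pass against an Adaptive Adversary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Hopkins and Li estimate the mean of a distribution on $\mathbb R^d$ from $n$ adaptively $\epsilon$-corrupted samples in time $\tilde O(nd)$. Their algorithms store the sample and read it many times. We obtain the same running time, and the same optimal dependence of the error on $\epsilon$, in one pass with $\tilde O(d)$ memory, for every $\epsilon$ bounded away from $1/2$. The adversary sees the whole sample in advance and chooses where the outliers appear. A single algorithm achieves error $O(\sqrt\epsilon)$ under bounded covariance, $O(\epsilon^{1-1/k})$ for isotropic distributions with $k$ bounded moments, and $O(\epsilon\sqrt{\log 1/\epsilon})$ for isotropic sub-Gaussian distributions, each plus $\tilde O(\sqrt{d/n})$. The best previous one-pass algorithm needed quadratically many samples in $d$ and an i.i.d. corrupted stream.

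## 1 Introduction

High-dimensional means can be estimated robustly in nearly-linear time. This paper asks: *must the data be stored, or even read twice?*

**Robust mean estimation.** Suppose an adversary replaces an $\epsilon$-fraction of $n$ samples from a distribution $D$ with mean $\mu$ and covariance $\Sigma$. For small $\epsilon$, the main theorem of [DHL19] gives two algorithms running in time $\tilde O(nd)$. The first has error $O(\sqrt\epsilon)+\tilde O(\sqrt{d/n})$ when $\Sigma\preceq \mathrm{Id}$. The second has error $O(\epsilon\sqrt{\log1/\epsilon}+\sqrt{d/n})$ when $D$ is sub-Gaussian and $\Sigma=\mathrm{Id}$. Both use $\Omega(nd)$ memory.

**One pass.** We reduce the memory to $\tilde O(d)$, nearly the size of the answer, and read each sample once. The adversary keeps its full power, and the guarantee extends to all stable distributions. The price is a polylogarithmic factor on the sampling term $\sqrt{d/n}$. We show that some such factor is unavoidable, even for Gaussians.

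### 1.1 What makes a single pass hard?

*Outliers change over time.* They may arrive in bursts and point in new directions at every time scale. A filter learned on one part of the stream can be useless on the next.

*The adversary knows the future.* Early outliers can be correlated with later inliers, so the algorithm's state is not independent of the next inlier.

*Decisions feed back.* With $\tilde O(d)$ memory, scores come from random sketches. The scores determine which points are accepted, and these determine the matrix being sketched.

### 1.2 Scores from iterated sums

Quantum entropy scores have the form $x^\top\exp(\eta\sum_tA_t)\,x$, where $A_t$ is the contribution of the $t$-th point to the covariance. Applying this exponential requires revisiting the data. We track instead the first $O(\log(nd))$ coefficients of the power series
$$Z(\zeta)=\prod_t\big(\mathrm{Id}-\tfrac{\zeta\eta}2A_t\big)^{-1}\big(\mathrm{Id}+\tfrac{\zeta\eta}2A_t\big),$$
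with later factors on the left. The coefficients are iterated sums, which can be sketched in one pass. Since the product is unitary for imaginary $\zeta$, the logarithm of their Frobenius norm bounds the top eigenvalue of $\eta\sum A_t$, up to a constant factor (Lemma 4.2).

To break the feedback, we freeze these scores on each of polylogarithmically many blocks. This works only if no block moves $Z$ very far. A preliminary filter ensures that. It is a cascade of online least-squares recursions, each fed by the one before it.

### 1.3 Related work

**Offline estimation.** Efficient algorithms began with [DKK+16, LRV16], and nearly-linear time with [CDG19, DHL19]. Later work sharpened the sampling term [DL22, DKP20] and reached breakdown point $1/2$ [ZJS20].

**Streaming.** The closest work is by Diakonikolas, Kane, Pensia and Pittas [DKPP22]. For small $\epsilon$, they give a one-pass algorithm for streams drawn i.i.d. from a distribution within total variation distance $\epsilon$ of $D$. The table shows the samples needed for the optimal error.

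| | passes | memory | corruption | bounded covariance | sub-Gaussian |
|---|---|---|---|---|---|
| [DHL19] | polylog | $\tilde O(nd)$ | adaptive | $\tilde O(d/\epsilon)$ | $O(d/\epsilon^2)$ |
| [DKPP22] | polylog | $\tilde O(d)$ | adaptive | $\tilde O(d/\epsilon)$ | $O(d/\epsilon^2)$ |
| [DKPP22] | 1 | $\tilde O(d)$ | i.i.d. | $\tilde O(d^2/\epsilon)$ | $\tilde O(d^2/\epsilon^2)$ |
| here | 1 | $\tilde O(d)$ | adaptive | $\tilde O(d/\epsilon)$ | $\tilde O(d/\epsilon^2)$ |

Memory lower bounds for robust Gaussian mean testing, at separations below our error, appear in [MS26].

**Techniques.** Unitarity on the imaginary axis is the idea behind the multivariate Golden–Thompson inequality [SBT17], and $Z$ is a discrete path signature [Lyo98]. Price and Xun [PX24] used 2-variation and dyadic decompositions to analyze Oja's algorithm on adversarial streams. Our energy identity is a version of the $H^\infty$ property of least mean squares [HSK96]. Reserving a fresh sketch for each block is sketch switching [BJWY20]. Our search for a center combines the descent idea of [CDG19] with a reduction to low dimension, as in [DKPP23]. Online PCA in linear memory against oblivious gains is treated in [OP26]; we do not use that result.

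### 1.4 Results and algorithm overview

**Definition 1.1 ($\epsilon$-corrupted stream).** Draw $Y_1,\dots,Y_n$ i.i.d. from $D$. An adversary who knows $D$, the algorithm and the whole sample deletes up to $\epsilon n$ samples, and inserts equally many arbitrary vectors at arbitrary positions. The algorithm receives the resulting sequence $X_1,\dots,X_n$ in order. Its coins are independent of this sequence.

This includes the replacement model of [DHL19], with the samples presented in the order drawn.

**Definition 1.2 (stability).** For $\xi\ge\epsilon$, the distribution $D$ is *$(\epsilon,\xi)$-stable* if $\|\Sigma-\mathrm{Id}\|_{\rm op}\le\xi$ and, for all unit $u$,
$$\mathbb E\big(\langle u,Y-\mu\rangle^2-\xi/\epsilon\big)_+\le\xi .$$

Up to constants, this follows from $(\epsilon,\sqrt{\epsilon\xi})$-stability in the usual sense [DKPP22].

**Theorem 1.3.** Fix $\gamma>0$. There is an algorithm that, given $\epsilon\le\frac12-\gamma$, $\delta\le\frac12$ and $n\ge\log^C(nd/\delta)$, makes one pass over an $\epsilon$-corrupted stream, stores $\tilde O(d)$ numbers, and uses $\tilde O(d)$ arithmetic operations per sample. If $D$ is $(\epsilon,\xi)$-stable for some $\xi\le1$, then with probability $1-\delta$ its output satisfies
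$$\|\hat\mu-\mu\|\le O\big(\sqrt{\epsilon\xi}\big)+\tilde O\big(\sqrt{d/n}\big).$$
The algorithm is not told $\xi$. Constants depend only on $\gamma$, and $\tilde O$ hides powers of $\log(nd/\delta)$.

**Corollary 1.4.** The first term of the error is

1. $O(\sqrt\epsilon)$ if $\Sigma\preceq\mathrm{Id}$;
2. $O(\sigma_k\epsilon^{1-1/k})$ if $\Sigma=\mathrm{Id}$, $k\ge2$, and $\mathbb E|\langle u,Y-\mu\rangle|^k\le\sigma_k^k$ for all unit $u$;
3. $O(\epsilon\sqrt{\log1/\epsilon})$ if $\Sigma=\mathrm{Id}$ and $D$ is sub-Gaussian.

*Proof.* For (1), take $\xi=1$. For (2), take $\xi=\min(1,\sigma_k^2\epsilon^{1-2/k})$ and use $(z^2-T)_+\le|z|^kT^{1-k/2}$. For (3), apply (2) with $k=2+\log(1/\epsilon)$ and $\sigma_k=O(\sqrt k)$. ∎

Each rate is information-theoretically optimal for its class. The sub-Gaussian sampling term in [DHL19] has no logarithm, so $O(d)$ samples suffice there for constant $\epsilon$. That feature cannot be kept.

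**Proposition 1.5.** For $\epsilon\in(0,\frac12)$ and $r\ge1$ there is $c>0$ such that the following holds for $d\ge1/c$ and $1\le s\le cd^2$. Suppose a one-pass algorithm with $s$ bits of memory estimates the mean of every $\mathcal N(\mu,\mathrm{Id})$ with $\|\mu\|\le5r$ to error $r$, with probability $2/3$, from $\epsilon$-corrupted streams. Then $n\ge cd\log(d^2/s)$.

We do not determine the best power of the logarithm, and our exponents are far too large for practical use.

Section 3 gives the preliminary filter, which bounds the outliers' second moment up to logarithms. Section 4 removes the logarithms. Both need a center within $O(1)$ of $\mu$, which Section 5 finds. Section 6 proves Theorem 1.3, and Appendix A proves Proposition 1.5.

## 2 Preliminaries

We write $\|\cdot\|$ for the Euclidean or Frobenius norm. Let $L=\lceil C_0\log(nd/\delta)\rceil$, with $C_0$ so large that $L$ exceeds every constant we need. "With high probability" means with probability $1-e^{-\Omega(L)}$. We use $\mathrm{poly}(nd)$ such events, so all of them hold with probability $1-\delta$.

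### 2.1 Sketches

A *$\beta$-sketch* is a matrix $W\in\mathbb R^{d\times p}$ of independent signs $\pm1/\sqrt p$, with $p=O(L/\beta^2)$. For a fixed matrix $Y$ with polynomially many rows, $\|YW\|^2=(1\pm\beta)\|Y\|^2$ with high probability [Ach03].

Our $d\times d$ matrices evolve by additions and left multiplications, so we can store only their products with sketches. Each sketch will be queried only on matrices that do not depend on it. We assume throughout that all these queries are accurate.

### 2.2 Paths

A *path* is a sequence $a=(a_1,\dots,a_m)$ of matrices of one shape with $d$ rows, where $m\le n$. With $a_0=0$, define
$$\|a\|_V^2=\max_{0=t_0<\dots<t_r\le m}\sum_i\|a_{t_i}-a_{t_{i-1}}\|^2 .$$
This is a norm, and it dominates every $\|a_t\|$. For a sequence $N=(N_t)$ of symmetric matrices, let
$$\|N\|_*=\sup\Big\{\sum_t\langle a_t,N_tb_t\rangle:\ \|a\|_V,\|b\|_V\le1\Big\}.$$

**Lemma 2.1.**

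(a) $\|N\|_*\le\sum_t\|N_t\|_{\rm op}$, and inserting zero terms does not change $\|N\|_*$.

(b) The path $\big(\sum_{s\le t}N_sb_s\big)_t$ has $V$-norm at most $2\|N\|_*\|b\|_V$.

(c) Write $N_J=\sum_{t\in J}N_t$. If $\sum_JN_J^2\preceq\rho^2\mathrm{Id}$ for every partition of $[m]$ into dyadic intervals of one length (the last possibly cut short), then $\|N\|_*\le L^2\rho$.

(d) If all $N_t\succeq0$, then $\|N\|_*\le L^2\|\sum_tN_t\|_{\rm op}$.

*Proof.* (a) The bound is immediate. Passing to a subsequence of a path, or repeating a value, does not increase its $V$-norm.

(b) Fix a partition, and matrices $v_i$ with $\sum\|v_i\|^2=1$. Consider the path equal to $v_i$ on $(t_{i-1},t_i]$ and to zero after $t_r$. Its $V$-norm is at most $2$, because in any partition each $v_i$ occurs in at most two nonzero increments. Hence $\sum_i\langle v_i,\sum_{t_{i-1}<t\le t_i}N_tb_t\rangle\le2\|N\|_*\|b\|_V$. Maximize over the $v_i$.

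(c) For a dyadic interval $J$ with parent $J'$, let $a_J=a_{\min J}-a_{\min J'}$; at the root let $a_J=a_1$. Then $a_t=\sum_{J\ni t}a_J$, and $\sum_J\|a_J\|^2\le\|a\|_V^2$ on each level. Decompose $b$ likewise. There are at most $L^2$ pairs of levels. By symmetry, suppose that the level for $a$ is the coarser one. The pair contributes
$$\sum_I\sum_{J\subseteq I}\langle N_Ja_I,b_J\rangle\le\Big(\sum_I\sum_{J\subseteq I}\|N_Ja_I\|^2\Big)^{1/2}\|b\|_V\le\rho\|a\|_V\|b\|_V .$$

(d) Apply (c), using $N_J^2\preceq\|\sum_tN_t\|_{\rm op}N_J$. ∎

### 2.3 Regular blocks

A *block* is a sequence $x_1,\dots,x_m\in\mathbb R^d$, divided into inliers and outliers in a way unknown to the algorithm. The parameters of our filters will satisfy $1/m\le\epsilon\le1$ and $\xi\ge\epsilon$.

**Definition 2.2.** A block is *$(\epsilon,\xi)$-regular* if its inliers form a subsequence of a *reference sequence* $y_1,\dots,y_m$ such that

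- (R1) $\|\sum_t(y_ty_t^\top-\mathrm{Id})\|_{\rm op}\le\xi m$;
- (R2) $\|\sum_{t\in T}y_ty_t^\top\|_{\rm op}\le\xi(m+|T|/\epsilon)$ for all $T\subseteq[m]$;
- (R3) $\|(y_ty_t^\top-\mathrm{Id})_t\|_*\le L^2\xi m$.

It is *$(\epsilon,\xi)$-good* if it also has at most $\epsilon m$ outliers.

**Lemma 2.3.** In a regular block, let $S$ be a set of $m-r$ inliers and let $N_t=1_S(t)x_tx_t^\top-\mathrm{Id}$. Then
$$\Big\|\sum_tN_t\Big\|_{\rm op}\le\xi(2m+r/\epsilon),\qquad\|N\|_*\le2L^2\xi(m+r/\epsilon).$$

*Proof.* Let $T$ be the $r$ reference indices not matched to $S$. The first bound follows from (R1) and (R2). Up to zero terms, the sequence $1_S(xx^\top-\mathrm{Id})$ equals $(yy^\top-\mathrm{Id})-1_Tyy^\top+1_T\mathrm{Id}$. Lemma 2.1(a,d) then gives $\|N\|_*\le L^2\xi m+L^2\xi(m+r/\epsilon)+2r$. ∎

## 3 A one-pass filter with polylogarithmic loss

**Theorem 3.1.** There is an algorithm CascadeFilter$(\epsilon,\xi)$ that accepts or rejects each point of a block on arrival, using $dL^{O(1)}$ memory and time per point. On an $(\epsilon,\xi)$-good block it rejects at most $\epsilon m/100$ inliers, and the accepted outliers satisfy $\sum x_tx_t^\top\preceq L^8\xi m\,\mathrm{Id}$.

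### 3.1 Algorithm description

Given $\eta\le1$, matrices $A_t\succeq-\mathrm{Id}$ and an initial value $z_0$, we map an input path $a$ to an output path $b$ by
$$z_t=z_{t-1}+\eta A_t(a_t-b_t),\qquad b_t=\tfrac12(z_{t-1}+z_t).\tag{1}$$
The solution is unique, since $\mathrm{Id}+\eta A_t/2\succ0$. When $A_t+\mathrm{Id}$ has rank at most one, a step costs $O(d)$ per column.

CascadeFilter first rejects $x_t$ if $\|x_t\|^2>(1+\xi)m$. It then passes $x_t$ through one *stage* for each $\lambda=(1+\xi)m^22^{-i}$, $i=0,1,\dots$, that exceeds $L^8\xi m$. There are $O(L)$ stages. In stage $\lambda$, set
$$\eta=18L/\lambda,\qquad\nu=L^{-3},\qquad\alpha_j=2^{-j}\sqrt d,\qquad a^{(0)}_t=\mathrm{Id}.$$
The stage has layers $j=1,\dots,L$, each with its own $\frac12$-sketch $W_j$. At time $t$, layer $j$ does the following.

1. Reject $x_t$ if $\|x_t^\top a_t^{(j-1)}W_j\|^2>\nu\alpha_{j-1}^2/(2\eta\epsilon m)$.
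2. Set $A_t=-\mathrm{Id}$ if $x_t$ has been rejected so far, and $A_t=x_tx_t^\top-\mathrm{Id}$ otherwise.
3. Advance (1), with $z_0=0$, input $a^{(j-1)}$ and output $a^{(j)}$.

The path $a^{(j-1)}$ depends only on the data and on earlier layers and stages, so it is independent of $W_j$. Each layer stores its state multiplied by the sketches of the later layers in its stage. This gives the resource bounds.

### 3.2 Correctness of CascadeFilter

**Lemma 3.2.** In (1), suppose that $A=Q+N$ with $Q_t\succeq0$, $\eta\|\sum Q_t\|_{\rm op}\le18L$ and $\eta\|N\|_*\le\nu$. Define the seminorm $|a|^2=\eta\sum_t\langle a_t,Q_ta_t\rangle$, and let $E=\|z_0\|^2+|a|^2$. Then
$$\|z_m\|^2+|b|^2\le E+2\nu(\|a\|_V+\|b\|_V)^2,\qquad\|b\|_V\le\tfrac14\|a\|_V+6\sqrt{LE}.$$

*Proof of Theorem 3.1 given Lemma 3.2.* By (R1), the initial norm test rejects no inlier. We show that if the outliers entering stage $\lambda$ satisfy $\sum xx^\top\preceq\lambda\,\mathrm{Id}$, then those leaving it satisfy the same bound with $\lambda/2$. The hypothesis holds for the first stage.

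In layer $j$, let $Q_t=x_tx_t^\top$ for surviving outliers and $Q_t=0$ otherwise. Let $N=A-Q$, and write $|\cdot|_j$ for the seminorm.

*The cascade contracts.* We prove $\|a^{(j)}\|_V\le\alpha_j$ by induction, along with a bound on the rejected inliers. Put
$$\kappa=5L^2\eta\xi m/\nu=90L^6\xi m/\lambda\le90/L^2.$$
Let $T$ be the inliers rejected in layer $j$. By the rejection rule, Lemma 2.1(d) and (R2),
$$|T|\,\frac{\nu\alpha_{j-1}^2}{4\eta\epsilon m}\le\sum_{t\in T}\|x_t^\top a_t^{(j-1)}\|^2\le L^2\xi(m+|T|/\epsilon)\,\alpha_{j-1}^2 .$$
Thus $|T|\le\kappa(\epsilon m+|T|)$, so $|T|\le2\kappa\epsilon m$. Since $\kappa$ doubles from stage to stage, these bounds total at most $360\epsilon m/L\le\epsilon m/100$.

Lemma 2.3 now gives $\eta\|N\|_*\le\kappa\nu\le\nu$. At most $\epsilon m$ outliers survive, and each passed the test, so $|a^{(j-1)}|_j^2\le\nu\alpha_{j-1}^2$. By Lemma 3.2,
$$\|a^{(j)}\|_V\le(\tfrac14+\tfrac6L)\alpha_{j-1}\le\alpha_j.$$
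For $j=L$, the lemma also gives $|a^{(L)}|_L\le1$, because $\alpha_{L-1}\le1$.

*A direction of large variance would survive.* Fix a unit vector $u$ and let $e_t^{(j)}=u-a_t^{(j)}u$, so that $e^{(0)}=0$. In layer $j$, the sequence $u-z_tu$ solves (1) with initial value $u$, input $e^{(j-1)}$ and output $e^{(j)}$. We claim that
$$|e^{(j)}|_j^2\le2j,\qquad\|e^{(j)}\|_V\le12L .$$
Indeed, the seminorms decrease with $j$, so inductively $E\le2j-1$. Lemma 3.2 gives $\|e^{(j)}\|_V\le3L+6\sqrt2L\le12L$. It then gives $|e^{(j)}|_j^2\le2j-1+2\nu(24L)^2\le2j$.

Hence the constant path $u$ has $|u|_L^2\le(\sqrt{2L}+1)^2\le9L$. In the last layer, this says that $u^\top(\sum Q_t)u\le9L/\eta=\lambda/2$. ∎

*Proof of Lemma 3.2.* Put $h=a-b$ and $s=\|a\|_V+\|b\|_V$. From (1), $\|z_t\|^2-\|z_{t-1}\|^2=2\eta\langle b_t,A_th_t\rangle$. Also $2\eta\sum\langle b_t,Q_th_t\rangle=|a|^2-|b|^2-|h|^2$. Summing over $t$,
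$$\|z_m\|^2+|b|^2+|h|^2=E+2\eta\sum_t\langle b_t,N_th_t\rangle\le E+2\nu s^2 .$$
For any interval $J$, Cauchy–Schwarz gives $\|\eta\sum_JQ_th_t\|^2\le18L\,\eta\sum_J\langle h_t,Q_th_t\rangle$. Together with Lemma 2.1(b), this bounds the $V$-norm of $(z_t-z_0)_t$ by $\sqrt{18L}\,|h|+2\nu s$. Delaying this path by one step does not increase its norm. Therefore
$$\|b\|_V\le\|z_0\|+\sqrt{18L}\big(\sqrt E+\sqrt{2\nu}\,s\big)+2\nu s\le4.8\sqrt{LE}+s/5 .$$
Rearranging finishes the proof. ∎

## 4 A one-pass filter with constant loss

### 4.1 Algorithm description

SeriesFilter$(\epsilon,\xi)$ reads a *window* of $K$ blocks of length $m$. Its parameters are
$$K=L^{24},\quad\beta=L^{-23},\quad\eta=\frac\beta{\xi m},\quad q=50L,\quad\Phi_j=de^{30\beta j}.$$
Its state is a matrix polynomial $Z=\sum_{i=0}^qZ_i\zeta^i$ modulo $\zeta^{q+1}$, initially $\mathrm{Id}$. We identify $Z$ with the wide matrix $[Z_0|\cdots|Z_q]$, and write $ZW=[Z_0W|\cdots|Z_qW]$. Multiplication by $\zeta$ shifts the columns, so it does not increase $\|Z\|$, $\|x^\top Z\|$ or $V$-norms.

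Block $j$ has a $\frac12$-sketch $W_j$ and a $\beta$-sketch $W_j'$. It is processed as follows.

1. Freeze $F_j=ZW_j$ and start a new copy of CascadeFilter$(\epsilon,L\xi)$.
2. Accept $x_t$ if that copy accepts it and $\|x_t^\top F_j\|^2\le4\xi\Phi_{j-1}/\epsilon$. Set $A_t=x_tx_t^\top-\mathrm{Id}$ if $x_t$ is accepted, and $A_t=-\mathrm{Id}$ otherwise.
3. After each point, update $Z\leftarrow(\mathrm{Id}-\zeta\eta A_t/2)^{-1}(\mathrm{Id}+\zeta\eta A_t/2)Z$.
4. At the end, *keep* the block if at most $3\epsilon m$ points were rejected and $\|ZW_j'\|^2\le e^{28\beta}\Phi_{j-1}$. Otherwise restore $Z$ to its value before the block.

The output is the sum of the accepted points in kept blocks, divided by the total length of the kept blocks.

We store the products of $Z$ with all $2K$ sketches, and one backup copy. Step 3 is equivalent to $Z^{\rm new}-Z=\zeta\eta A_t(Z+Z^{\rm new})/2$, which is solved one coefficient at a time. Thus memory and time per point are $dL^{O(1)}$. Neither $W_j$ nor $W_j'$ affects the value of $Z$ on which it is queried.

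### 4.2 Correctness of SeriesFilter

**Theorem 4.1.**

(a) On every input, the sum of $A_t$ over the kept blocks is $\preceq400\,\xi Km\,\mathrm{Id}$.

(b) Every $(\epsilon,\xi)$-good block is kept.

(c) Suppose that all blocks are $(\epsilon,\xi')$-regular for some $\xi'\ge\xi$, that there are at most $\epsilon Km/2$ outliers, and that at least $K/2$ blocks are kept. Then the output is within $40\sqrt{\epsilon\xi'}$ of the mean of the kept blocks' reference sequences.

The proof uses two lemmas. The first plays the role of the regret bound in [DHL19].

**Lemma 4.2.** Let $Z$ be a real matrix polynomial of degree at most $q$ with $Z_0=\mathrm{Id}$ and $Z(-\zeta)^\top Z(\zeta)\equiv\mathrm{Id}\pmod{\zeta^{q+1}}$. If $\|Z\|^2\le2^q$, then $u^\top Z_1u\le8q$ for all unit $u$.

**Lemma 4.3.** Suppose that $\|Z\|^2\le\Phi_{j-1}$ at the start of block $j$, and that in this block $\|A\|_*\le2L^{11}\xi m$. Suppose also that some set $B$ of at most $\epsilon m$ accepted points satisfies $\|\sum_tA_t-\sum_Bx_tx_t^\top\|_{\rm op}\le5\xi m$. Then the block passes the norm test in Step 4.

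*Proof of Theorem 4.1 given the lemmas.* (a) Since $e^{28\beta}/(1-\beta)\le e^{30\beta}$, Step 4 ensures that $\|Z\|^2\le\Phi_j$ after block $j$. At the end, $\|Z\|^2\le de^{30L}\le2^q$.

Each factor $U(\zeta)$ in Step 3 satisfies $U(-\zeta)^\top U(\zeta)=\mathrm{Id}$, and this identity passes to products. Moreover, $Z_1=\eta\sum_{\rm kept}A_t$. Lemma 4.2 gives the bound $8q/\eta=400\xi Km$.

(b) Let $T$ be the inliers that fail the score test in Step 2. By (R2), $2|T|\xi/\epsilon\le\xi(m+|T|/\epsilon)$, so $|T|\le\epsilon m$. With Theorem 3.1, this shows that all but $3\epsilon m$ points are accepted inliers. In particular, the count test is passed.

Let $B$ be the accepted outliers. By Lemma 2.3, the sequence $N=A-1_Bxx^\top$ has $\|\sum N_t\|_{\rm op}\le5\xi m$ and $\|N\|_*\le8L^2\xi m$. Theorem 3.1 and Lemma 2.1(d) give $\|1_Bxx^\top\|_*\le L^{11}\xi m$. So Lemma 4.3 applies.

(c) Over all kept blocks, let $B$ be the accepted outliers, and let $T$ be the reference indices not matched to accepted inliers. Then $|B|\le0.5\epsilon Km$ and $|T|\le3.5\epsilon Km$. By (R2), Lemma 2.3 and part (a),
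$$\Big\|\sum_Ty_ty_t^\top\Big\|_{\rm op}\le4.5\,\xi'Km,\qquad\Big\|\sum_Bx_tx_t^\top\Big\|_{\rm op}\le405.5\,\xi'Km .$$
The accepted sum differs from the reference sum by $\sum_Bx_t-\sum_Ty_t$. By Cauchy–Schwarz, this vector has norm at most $(14.3+4)\sqrt{\epsilon\xi'}Km$. The kept length is at least $Km/2$. ∎

*Proof of Lemma 4.2.* Let $v(\zeta)=Z(\zeta)u$. Then $v(-\zeta)^\top v(\zeta)=1+\sum_{k>q}c_k\zeta^k$, where $|c_k|\le2^q$ by Cauchy–Schwarz. For real $|\tau|\le1$, it follows that
$$\|v(\mathrm i\tau/4)\|^2\le1+2^q\sum_{k>q}|\tau/4|^k\le1+\tau^2 .$$
On the unit disc, $\|v(\zeta/4)\|\le\frac43\,2^{q/2}\le e^q$. Define
$$f(\zeta)=u^\top v(\zeta/4)\,e^{-q(2\zeta-\zeta^2)} .$$
The real part of $2\zeta-\zeta^2$ is $\tau^2$ at $\zeta=\mathrm i\tau$. At $\zeta=e^{\mathrm i\theta}$ with $|\theta|\le\pi/2$, it is $1+2\cos\theta(1-\cos\theta)\ge1$.

So $|f|\le1$ on the boundary of the right half-disc, and hence inside it. Since $f(0)=1$, we get $0\ge f'(0)=u^\top Z_1u/4-2q$. ∎

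*Proof of Lemma 4.3.* Let $Z$ and $Z'$ be the states before and after the block, and let $\bar Z_t=Z+r_t$ be the midpoint of the $t$-th update. Put $g=\eta\|A\|_*\le2L^{11}\beta\le\frac14$. Lemma 2.1(b) gives $\|r\|_V\le2g(\|Z\|+\|r\|_V)$, so $\|r\|_V\le4g\|Z\|$. Therefore
$$\|Z'\|^2-\|Z\|^2=2\eta\sum_t\langle\bar Z_t,A_t\zeta\bar Z_t\rangle\le2\eta\Big\langle Z,\sum_tA_t\,\zeta Z\Big\rangle+24g^2\|Z\|^2 .$$
Every accepted point has $\langle Z,xx^\top\zeta Z\rangle\le\|x^\top Z\|^2\le8\xi\Phi_{j-1}/\epsilon$. So the first term on the right is at most $2\eta(8+5)\xi m\Phi_{j-1}=26\beta\Phi_{j-1}$. Also $24g^2\le\beta$. Hence
$$\|Z'W_j'\|^2\le(1+\beta)(1+27\beta)\Phi_{j-1}\le e^{28\beta}\Phi_{j-1}.\qquad∎$$

## 5 Finding a center

**Theorem 5.1.** Suppose that a stream consists of $L^2$ windows, and that at least a $\frac12+\frac\gamma2$ fraction of its points are inliers. Suppose that the inliers in every block satisfy $\sum(X_t-\mu)(X_t-\mu)^\top\preceq\sigma^2m\,\mathrm{Id}$. Then FindCenter$(\sigma)$ returns a point within $O(\sigma)$ of $\mu$ with high probability, using $dL^{O(1)}$ memory and time per point.

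We need one offline result.

**Fact 5.2 [ZJS20].** Given $\sigma$ and $N$ points in $\mathbb R^k$, some subset of at least $(\frac12+\gamma)N$ of which has covariance $\preceq\sigma^2\mathrm{Id}$, one can compute in time $\mathrm{poly}(N,k)$ a point within $O_\gamma(\sigma)$ of that subset's mean.

### 5.1 Algorithm description

FindCenter grows a subspace $\mathcal V$, initially zero. In each window, let $\Pi$ be the projection onto $\mathcal V^\perp$.

1. For each $\rho=10\sigma2^i$, $0\le i\le L$, run SeriesFilter$(1,1)$ on the points $\Pi X_t/\rho$.
2. At the end of the window, add to $\mathcal V$ the columns of all the matrices $F_j$, and $L$ uniformly random points of the window.

The dimension of $\mathcal V$ never exceeds some $k=L^{O(1)}$. Independently, store $N=CkL$ uniformly random points of the stream. Finally, project these onto $\mathcal V$ and apply Fact 5.2 with parameter $2\sigma$.

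### 5.2 Correctness of FindCenter

**Lemma 5.3.** Let $r=\|\Pi\mu\|$ at the start of a window in which at least a quarter of the points are inliers. If $2000\sigma\le r\le\sigma\sqrt m$, the window multiplies $r^2$ by at most $1-400^{-2}$.

*Proof of Theorem 5.1 given Lemma 5.3.* At least a third of the windows have inlier fraction at least $1/4$. After the first of these, $\mathcal V$ contains an inlier with high probability, so $r\le\sigma\sqrt m$. Since $r$ never increases, the remaining ones bring it to at most $2000\sigma$.

Condition on the final $\mathcal V$, and let $P$ project onto it. By Markov's inequality, the inliers with $\|P(X_t-\mu)\|^2\le4\sigma^2k/\gamma$ form at least a $\frac12+\frac\gamma4$ fraction of the stream. By the scalar and matrix Chernoff bounds [Tro15], we store at least $(\frac12+\frac\gamma8)N$ of them, and these satisfy
$$\sum P(X_t-\mu)(X_t-\mu)^\top P\preceq2\sigma^2N\,\mathrm{Id}.$$
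So Fact 5.2 returns a point within $O(\sigma)$ of $P\mu$. ∎

*Proof of Lemma 5.3.* Consider the run with $200\rho\le r\le400\rho$. Put $\mu'=\Pi\mu/\rho$, and write its inliers as $x_t=\mu'+v_t$. In each block, $\sum v_tv_t^\top\preceq\frac m{100}\mathrm{Id}$, so the inliers satisfy $\sum x_tx_t^\top\preceq\frac{Lm}2\mathrm{Id}$. Padding them with zeros and using Lemma 2.1(a,d) shows that every block is $(1,L)$-good.

By Theorem 3.1, the cascade rejects at most $m/100$ inliers per block, and $\|A\|_*\le L^2(L^9+L)m+m\le2L^{11}m$. Apply Lemma 4.3 with $B$ the set of all accepted points. The count test is vacuous, so every block is kept. By Theorem 4.1(a), the accepted points satisfy $\sum x_tx_t^\top\preceq401Km\,\mathrm{Id}$.

All but $Km/100$ inliers have projection at least $199$ on the direction of $\mu'$. Hence at most $(\frac1{100}+\frac{401}{199^2})Km$ inliers are accepted, and at least $Km/5$ fail the score test. Some block $j$ therefore has $m/5$ inliers with $\|x_t^\top F_j\|^2>4\Phi_{j-1}$.

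Since $\|F_j\|^2\le2\Phi_{j-1}$, one of these inliers has $\|v_t^\top F_j\|^2\le\Phi_{j-1}/10$. It follows that
$$\|\mu'^\top F_j\|\ge1.6\sqrt{\Phi_{j-1}}\ge\|F_j\| .$$
So the column span of $F_j$ contains a unit vector $f$ with $\langle\Pi f,\Pi\mu\rangle\ge\rho$. The new subspace contains $\Pi f$, so $r^2$ falls by at least $\rho^2\ge r^2/400^2$. ∎

## 6 Robust mean estimation: putting it all together

We first show that stable distributions produce reference sequences. The statement is uniform in the center, because the center may depend on the entire sample.

**Lemma 6.1.** Let $D$ be $(\epsilon,\xi)$-stable with $\xi\le2$, and let $2dL/(\epsilon\xi)\le m\le n$. Put $R^2=2d\xi/\epsilon$ and $v_t=(Y_t-\mu)1[\|Y_t-\mu\|\le R]$. With high probability, at most $2\epsilon n$ samples are truncated, and on every interval of $m$ indices:

- $\|\sum v_t\|=O(\sqrt{\epsilon\xi}\,m)$;
- for all $\Delta$ with $\|\Delta\|=O(1)$, the sequence $y_t=v_t+\Delta$ satisfies (R1)–(R3) with parameters $(\epsilon,O(\xi+\|\Delta\|^2))$.

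*Proof.* Summing Definition 1.2 over a basis gives $\mathbb E(\|Y-\mu\|^2-d\xi/\epsilon)_+\le d\xi$. So truncation has probability at most $\epsilon$, and Chernoff's bound gives the count. The truncation event contributes at most $2\xi$ to the second moment in any direction. Thus
$$\|\mathbb Evv^\top-\mathrm{Id}\|_{\rm op}\le3\xi,\qquad\|\mathbb Ev\|\le\sqrt{2\epsilon\xi}.$$

Let $H=R^2L\le\xi^2m$. By the matrix Bernstein inequality [Tro15], for all intervals $J$,
$$\Big\|\sum_J(v_tv_t^\top-\mathbb Evv^\top)\Big\|_{\rm op}=O\big(\sqrt{H|J|}+H\big),\qquad\Big\|\sum_J(v_t-\mathbb Ev)\Big\|=O\big(\sqrt{dL|J|}+RL\big).$$
This proves the bound on the mean. With $\bar\xi=\xi+\|\Delta\|^2$ and $N_t=y_ty_t^\top-\mathrm{Id}$, it also gives
$$\|N_J\|_{\rm op}=O\big(\sqrt{H|J|}+H+\bar\xi|J|\big),$$
which implies (R1).

For (R3) we use Lemma 2.1(c). On a dyadic level of length at least $H$, we have $\sum_J\|N_J\|_{\rm op}^2=O(Hm+\bar\xi^2m^2)$. On a finer level, $S_J=\sum_Jy_ty_t^\top$ has norm $O(H)$, so
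$$N_J^2\preceq S_J^2+|J|^2\mathrm{Id}\preceq O(H)\,(S_J+|J|\,\mathrm{Id}).$$
These matrices sum to at most $O(Hm)\,\mathrm{Id}$. Both bounds are $O(\bar\xi^2m^2)$.

For (R2), let $F=\sup_{\|u\|=1}\sum_t(\langle u,v_t\rangle^2-\xi/\epsilon)_+$. Symmetrization, contraction and matrix Bernstein give
$$\mathbb EF\le\xi m+O\Big(\mathbb E\Big\|\sum\pm v_tv_t^\top\Big\|_{\rm op}\Big)=O(\xi m).$$
The summands lie in $[0,R^2]$, so $F/R^2$ is self-bounding. Hence $F\le2\,\mathbb EF+O(H)=O(\xi m)$ with high probability [BLM13, Ch. 6]. Finally, $\sum_T\langle u,y_t\rangle^2\le2F+2|T|(\xi/\epsilon+\|\Delta\|^2)$. ∎

*Proof of Theorem 1.3.* We may assume $n\ge L^{27}$. Put $\omega=L^{28}d/n$, and note that $\Sigma\preceq2\,\mathrm{Id}$. When we cut part of the stream into blocks, we ignore the fewer than $L^{26}$ leftover points. For a block, let $g$ be the number of samples deleted between its first and last surviving samples. These numbers sum to at most $\epsilon n$.

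*The center.* If $\max(\epsilon,\omega)\ge1/32$, run FindCenter on the whole stream. Otherwise run it on the first third. For the analysis, count as outliers:

- the inserted points;
- the samples with $\|Y_t-\mu\|^2>200d/\gamma$;
- all points in blocks with $g>50m/\gamma$.

With high probability there are at most $(\epsilon+\gamma/25)n$ of these. In either case, the outlier fraction is then at most $\frac12-\frac\gamma2$.

The inliers of any block come from an interval of $O(m)$ original indices. By matrix Bernstein, the hypothesis of Theorem 5.1 holds with $\sigma^2=O(1+dL/m)=O(1+\omega)$. We obtain a center $c$ with $\|c-\mu\|=O(1+\sqrt\omega)$. If $\max(\epsilon,\omega)\ge1/32$, this is $O(\sqrt{\epsilon\xi}+\sqrt\omega)$, and we output $c$.

*Adjusting the parameters.* Now let $\epsilon,\omega<1/32$. If $\epsilon<\omega$, replace $(\epsilon,\xi)$ by $(\omega,2)$. Otherwise replace $\xi$ by $\xi+\omega/\epsilon$. Then $D$ is still stable, $\xi\le2$, and $\epsilon,\epsilon\xi\ge\omega$. The product $\epsilon\xi$ has grown by at most $2\omega$, so it suffices to achieve error $O(\sqrt{\epsilon\xi})$.

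*Refinement.* Given $c$ with $\|c-\mu\|=O(1)$, treat the next third of the stream as one window, with points $X_t-c$. Run SeriesFilter$(32\epsilon,32\epsilon2^i)$ for all $0\le i\le L$ in parallel. Take the smallest $i$ whose run keeps at least half the blocks, and let $c'$ be $c$ plus its output.

For each block, some interval of $m$ original indices contains all but at most $g$ of its surviving samples. Declare the untruncated survivors in that interval to be the inliers. Use $y_t=v_t+\mu-c$ on the interval as the reference sequence. There are at most $4\epsilon n\le32\epsilon Km/2$ outliers.

Lemma 6.1 applies because $\epsilon\xi\ge\omega$. So all blocks are $(32\epsilon,\xi')$-regular for a grid value $\xi'=O(\xi+\|c-\mu\|^2)$, and at least half are good. By Theorem 4.1(b), the selected run has parameter at most $\xi'$. Theorem 4.1(c) and the bound on the mean in Lemma 6.1 give
$$\|c'-\mu\|=O\big(\sqrt{\epsilon\xi}+\sqrt\epsilon\,\|c-\mu\|\big).$$
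Refining on the second third gives error $O(\sqrt\epsilon)$. Refining again on the last third gives $O(\sqrt{\epsilon\xi}+\epsilon)=O(\sqrt{\epsilon\xi})$. Every component uses $dL^{O(1)}$ memory and time per point. ∎

**Remark (precision).** As in [DHL19], the theorem is stated for exact arithmetic. We indicate why $L^{O(1)}$ bits per number suffice for inputs of that length. The filters tolerate additive errors $e^{-CL}$ in their scores. On good blocks, the argument of Lemma 3.2 with $a=0$ bounds the transition maps of (1) by $O(1)$, so a stage amplifies rounding errors by $e^{O(L^2)}$. Nothing is required of the cascade on other blocks. In SeriesFilter, products of updates have coefficients of norm at most $(1+\eta\sum\|A_t\|_{\rm op})^q=e^{O(L^2)}$. The remaining linear algebra involves only $L^{O(1)}$ vectors.

## References

- [Ach03] D. Achlioptas. Database-friendly random projections. *JCSS*, 2003.
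- [BJWY20] O. Ben-Eliezer, R. Jayaram, D. Woodruff, E. Yogev. A framework for adversarially robust streaming algorithms. *PODS*, 2020.
- [BLM13] S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford, 2013.
- [CDG19] Y. Cheng, I. Diakonikolas, R. Ge. High-dimensional robust mean estimation in nearly-linear time. arXiv:1811.09380.
- [DHL19] Y. Dong, S. Hopkins, J. Li. Quantum entropy scoring for fast robust mean estimation and improved outlier detection. arXiv:1906.11366.
- [DKK+16] I. Diakonikolas, G. Kamath, D. Kane, J. Li, A. Moitra, A. Stewart. Robust estimators in high dimensions without the computational intractability. arXiv:1604.06443.
- [DKP20] I. Diakonikolas, D. Kane, A. Pensia. Outlier robust mean estimation with subgaussian rates via stability. arXiv:2007.15618.
- [DKPP22] I. Diakonikolas, D. Kane, A. Pensia, T. Pittas. Streaming algorithms for high-dimensional robust statistics. arXiv:2204.12399.
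- [DKPP23] I. Diakonikolas, D. Kane, A. Pensia, T. Pittas. Near-optimal algorithms for Gaussians with Huber contamination. arXiv:2312.01547.
- [DL22] J. Depersin, G. Lecué. Robust sub-Gaussian estimation of a mean vector in nearly linear time. *Ann. Statist.*, 2022.
- [HSK96] B. Hassibi, A. Sayed, T. Kailath. $H^\infty$ optimality of the LMS algorithm. *IEEE Trans. Signal Process.*, 1996.
- [LRV16] K. Lai, A. Rao, S. Vempala. Agnostic estimation of mean and covariance. *FOCS*, 2016.
- [Lyo98] T. Lyons. Differential equations driven by rough signals. *Rev. Mat. Iberoam.*, 1998.
- [MS26] Memory-sample tradeoffs in high-dimensional statistics. arXiv:2612.42591.
- [OP26] Nearly optimal online PCA with linear memory. arXiv:2612.21107.
- [PX24] E. Price, Z. Xun. Spectral guarantees for adversarial streaming PCA. arXiv:2408.10332.
- [SBT17] D. Sutter, M. Berta, M. Tomamichel. Multivariate trace inequalities. *Comm. Math. Phys.*, 2017.
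- [Tro15] J. Tropp. An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.*, 2015.
- [ZJS20] B. Zhu, J. Jiao, J. Steinhardt. Robust estimation via generalized quasi-gradients. arXiv:2005.14073.

## Appendix A: Proof of Proposition 1.5

The output is a function of the final state and the coins. We use two transportation inequalities [BLM13, Ch. 8].

- *Marton:* a law at KL divergence $\mathcal D$ from a product law on $m$ coordinates can be coupled to it with expected Hamming distance at most $\sqrt{m\mathcal D/2}$.
- *Talagrand:* a law at divergence $\mathcal D$ from a standard Gaussian can be coupled to it with expected squared distance at most $2\mathcal D$.

**The stream.** Let $u\sim\mathcal N(0,\mathrm{Id})$ and set
$$\mu=4ru/\sqrt d,\qquad p=\epsilon/10,\qquad\kappa=4r/p,\qquad m=\lfloor p^2d/\kappa^4\rfloor.$$
Given $u$, draw independent blocks of $m$ rows (the last may be shorter):
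$$X=au^\top/\sqrt d+(\mathrm{Id}-aa^\top/d)^{1/2}\,\Gamma .$$
Here $\Gamma$ is a standard Gaussian matrix. The entries of $a$ are independent, equal to $4r$ with probability $1-p$ and to $-(1-p)\kappa$ otherwise. They have mean zero, and $\theta=\|a\|^2/d\le\frac12$. Marginally, $X$ is standard Gaussian and independent of $a$. Given $(a,X)$, the vector $u$ has law
$$\pi_{a,X}=\mathcal N\big(X^\top a/\sqrt d,\,(1-\theta)\mathrm{Id}\big).$$

The adversary can usually produce this stream. Shifting the rows with $a_i\ne4r$ turns clean samples into $au^\top/\sqrt d+\Gamma$. Given $(a,u)$, the target law has divergence $\frac d2(-\theta-\ln(1-\theta))\le d\theta^2/2$ from this product law. Marton's coupling therefore changes at most a further $p/2$ fraction of the rows in expectation.

The budget $\epsilon n$ is thus exceeded with probability at most $0.15$. For large $d$, some fixing of the coins succeeds on this stream with probability at least $\frac12$.

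**One block.** Let $M$ and $M'$ be the states before and after a block. Write $I=I(u;M)=I_1+I_2$, where $I_1=I(M;a,X)$ and $I_2=I(M;u\mid a,X)$.

Apply Talagrand's inequality for each value of $M'$. This generates, from $(X,M')$ and fresh randomness, a standard Gaussian matrix $G$ independent of $M'$. The difference $\Delta=X-G$ has $\mathbb E\|\Delta\|^2\le2I(X;M')\le2s$. Since $a$ is independent of $X$,
$$I(a;X,G,M')\le I(a;X,M)\le I_1 .$$

Compare the law of $(a,G,u)$ given $M'$ with the unconditional law of $(a,X,u)$. The chain rule and convexity give
$$I(u;M')\le I(a;G,M')+\mathbb E\,\mathrm{KL}(P\|\pi_{a,G}),$$
where $P$ is the law of $u$ given $(a,X,M)$.

Put $h=\Delta^\top a/\sqrt d$ and $w=\mathbb E_Pu-X^\top a/\sqrt d$. Talagrand's inequality gives $\|w\|^2\le2(1-\theta)\mathrm{KL}(P\|\pi_{a,X})$, so
$$\mathrm{KL}(P\|\pi_{a,G})=\mathrm{KL}(P\|\pi_{a,X})+\frac{\|h\|^2+2\langle h,w\rangle}{2(1-\theta)}\le2\,\mathrm{KL}(P\|\pi_{a,X})+2\|h\|^2 .$$
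Since $\mathbb E\,\mathrm{KL}(P\|\pi_{a,X})=I_2$, we obtain
$$I(u;M')\le2I+\tfrac2d\,\mathbb E\|\Delta^\top a\|^2.$$

Let $\lambda=1/(144\kappa^2d)$ and fix $\Delta$ with $\|\Delta\|_{\rm op}\le6\sqrt d$. For an independent copy of $a$ and a standard Gaussian vector $z$, Hoeffding's lemma gives
$$\mathbb E\,e^{\lambda\|\Delta^\top a\|^2}=\mathbb E\,e^{\sqrt{2\lambda}\,a^\top\Delta z}\le\mathbb E\,e^{\lambda\kappa^2\|\Delta z\|^2}\le e^{2\lambda\kappa^2\|\Delta\|^2}.$$
Both $X$ and $G$ are standard Gaussian, so the event $\|\Delta\|_{\rm op}>6\sqrt d$ has probability at most $2e^{-d/2}$ and contributes $O(1)$ to $\mathbb E\|\Delta^\top a\|^2$. The Donsker–Varadhan inequality, with $I(a;\Delta)\le I$, now yields
$$\mathbb E\|\Delta^\top a\|^2\le4\kappa^2s+144\kappa^2dI+O(1).$$
Hence $I(u;M')\le C\kappa^2(I+s/d)$.

**Conclusion.** After $J$ blocks, the state has at most $(2C\kappa^2)^Js/d$ nats of information about $u$. Success locates $u$ within distance $\sqrt d/4$, and every ball of that radius has Gaussian measure at most $e^{-0.9d}$. By Fano's inequality, success with probability $\frac12$ requires at least $d/4$ nats. Therefore
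$$J\ge\frac{\ln(d^2/4s)}{\ln(2C\kappa^2)}.$$
The proposition follows from $n>(J-1)m$. ∎
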